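# A short proof of the comparison principle for Hamilton–Jacobi equations on Banach–Finsler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaramillo, Jiménez-Sevilla, Ródenas-Pedregosa and Sánchez-González proved a comparison principle for $u+H(x,\|du\|_x)=0$ on complete Banach–Finsler manifolds. They assumed that, near each point, the subsolution or the supersolution is Lipschitz. We give a short proof from first principles, which also shows that this assumption is unnecessary. As a consequence, bounded solutions exist without any coercivity of $H$. The same two lemmas give short proofs of their theorems on the eikonal equation and on comparison for evolution equations.

## 1. Introduction

### Setting

Let $X\neq\{0\}$ be a Banach space with a Lipschitz $C^1$ bump function, and write $|\cdot|$ for the norms of $X$ and $X^*$. After translating, dilating and composing with a real function, we obtain a Lipschitz $C^1$ function
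$$b:X\to[0,1],\qquad b=1\text{ near }0,\qquad b(x)=0\text{ for }|x|\ge1.$$
Put $\beta=1-b$. Then $\beta(0)=0$, and $\beta(x)<1$ implies $|x|<1$.

Let $M$ be a connected $C^1$ Finsler manifold modeled on $X$, in the sense of Palais [15]. In any chart, the tangent norms $\|\cdot\|_x$ are equivalent to $|\cdot|$, and for every $z$ and $\varepsilon>0$,
$$(1+\varepsilon)^{-1}\|\cdot\|_z\le\|\cdot\|_x\le(1+\varepsilon)\|\cdot\|_z\qquad\text{for all $x$ near $z$.}\tag{P}$$
The dual norms, also written $\|\cdot\|_x$, satisfy (P) too. The distance $d$ is the infimum of the lengths of piecewise $C^1$ paths, and it induces the topology of $M$ [15]. **We assume that $(M,d)$ is complete.**

The set $D^-f(x)$ of *subgradients* consists of all $dg(x)$ such that $g$ is $C^1$ near $x$ and $f-g$ has a local minimum at $x$. Requiring $g$ to be globally defined gives the same set, since we can cut off with $b$. The set of *supergradients* is $D^+f(x)=-D^-(-f)(x)$.

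For a continuous $H:M\times[0,\infty)\to\mathbb R$, consider
$$u(x)+H(x,\|du(x)\|_x)=0.\tag{E}$$
A *subsolution* is an upper semicontinuous $u:M\to\mathbb R$ with $u(x)+H(x,\|p\|_x)\le0$ for all $x$ and all $p\in D^+u(x)$. A *supersolution* is a lower semicontinuous (lsc) function satisfying the reverse inequality for all subgradients. A *solution* is both.

### Previous results

Viscosity solutions and the doubling of variables are due to Crandall and Lions [5]. For comparison theorems in Banach spaces with a smooth bump or norm, see [9, 7, 4, 8]. For Riemannian manifolds, see [2]. In the present setting, the best result I know is the following.

> **Theorem** (Jaramillo, Jiménez-Sevilla, Ródenas-Pedregosa, Sánchez-González [13, Theorem 4.4]). Suppose that
> $$|H(x,r)-H(y,s)|\le\omega(d(x,y),r-s)+C\max\{r,s\}\,d(x,y),\tag{A}$$
> where $\omega$ is continuous and $\omega(0,0)=0$. Let $u$ be a bounded subsolution and $v$ a bounded supersolution. If near each point one of $u,v$ is Lipschitz, then $u\le v$.

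The proof in [13] is the only one I know in this generality. It uses Ekeland's principle, almost isometric charts, and a refined fuzzy sum rule for three summands. That rule is imported from [4, 8] and rests in turn on a smooth variational principle. A chain of operator-norm estimates then compares a supergradient of $u$ with a subgradient of $v$ at another point. Both the sum rule and these estimates use the Lipschitz hypothesis.

Comparison theorems also exist in metric spaces (Ambrosio–Feng [1], Gangbo–Święch [11]; see also [14]). There, solutions are *defined* using a larger class of nonsmooth test functions, so those theorems do not directly apply to the solutions above.

### What is new

We assume only that
$$H(x_n,r_n)-H(y_n,s_n)\to0\quad\text{whenever}\quad r_n-s_n\to0\ \text{ and }\ (1+r_n)\,d(x_n,y_n)\to0.\tag{H}$$
This follows at once from (A), and also from the weaker condition $(*)$ of [13, Remark 4.5].

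**Theorem 1.** *Assume (H). If $u$ is a subsolution of (E) bounded above and $v$ is a supersolution bounded below, then $u\le v$.*

The simplification is that we never compare a covector of $u$ with a covector of $v$. The equation sees only their norms, and each norm can be compared separately with the number $n\,d(x,y)$ produced by the penalty $\frac n2d(x,y)^2$. This penalty is not smooth, but it is locally Lipschitz, and that suffices. The three-term rule, the almost isometric charts, the operator-norm estimates and the Lipschitz hypothesis are then all unnecessary.

Section 2 contains the whole proof, and it quotes no variational principle and no sum rule. Its ingredients are known in substance:

- Lemma 1 is a form of the principles of Ekeland [10] and Deville–Godefroy–Zizler [9]. We obtain both from one iteration in the style of Borwein–Preiss [3].
- Lemma 2 is the simplest case of the fuzzy sum rule, which goes back to Ioffe and Fabian (see [7, 4]). We prove it directly from the bump.
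- Doubling with $d^2$ on a length space is the method of [1, 11].

The contribution is the resulting short proof and the removal of hypotheses. Sections 3 and 4, which are not needed for Theorem 1, treat existence, the eikonal equation and evolution equations.

## 2. Proof of Theorem 1

### Subgradients of the squared distance

Define the descending slope of a function $\varphi$ by
$$S\varphi(w)=\limsup_{x\to w}\frac{(\varphi(w)-\varphi(x))^+}{d(x,w)}.$$
If $g$ is $C^1$, then $Sg(w)=\|dg(w)\|_w$. For "$\ge$", follow coordinate rays from $w$. For "$\le$", integrate $dg$ along almost shortest paths from $w$ to $x$, which stay near $w$.

If $\varphi-g$ has a local minimum at $w$, then $S\varphi(w)\le Sg(w)$ and $S(-g)(w)\le S(-\varphi)(w)$. Hence
$$S\varphi(w)\le\|q\|_w\le S(-\varphi)(w)\qquad\text{for all }q\in D^-\varphi(w).\tag{1}$$

The function $d(\cdot,y)$ is $1$-Lipschitz and has descending slope $1$ at every $w\ne y$. Indeed, for small $\delta>0$, take a path from $w$ to $y$ of length less than $d(w,y)+\delta^2$. Moving a length $\delta$ along it lowers $d(\cdot,y)$ by at least $\delta-\delta^2$.

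Adding an $\varepsilon$-Lipschitz function $e$ changes slopes by at most $\varepsilon$. So (1) gives, for $\lambda>0$ and all $w$,
$$\bigl|\,\|q\|_w-\lambda\, d(w,y)\bigr|\le\varepsilon\qquad\text{for all }q\in D^-\bigl(\tfrac\lambda2d(\cdot,y)^2+e\bigr)(w).\tag{2}$$

### Creating a minimum

**Lemma 1.** *Let $F:Y\to\mathbb R$ be lsc and bounded below on a complete metric space, and let $\varepsilon>0$. There is $G:Y\to[0,\varepsilon]$ such that $F-G$ attains its minimum at some point $y$. In particular, $F(y)\le\inf F+\varepsilon$. We may require either of the following:*

*(a) $G$ is $\varepsilon$-Lipschitz.*

*(b) If $Y$ is a closed subset of $X$ or $X\times X$, then $G$ is $C^1$ on that space and $|dG|\le c\,\varepsilon$, where $c$ depends only on $b$.*

*Proof.* Put $a_k=4^{-k}\varepsilon$ and $F_1=F$. Given $F_k$, choose $y_k$ with $F_k(y_k)<\inf F_k+a_k/2$. Set $F_{k+1}=F_k-a_kb_k$, where
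$$b_k=(1-2^kd(\cdot,y_k))^+\ \text{ in case (a)},\qquad b_k=b(2^k(\cdot-y_k))\ \text{ in case (b)}.$$
On $X\times X$, use the bump $b(x)b(w)$ and the maximum norm. Then
$$F_{k+1}(y_{k+1})<F_{k+1}(y_k)+\tfrac18a_k=F_k(y_k)-\tfrac78a_k<\inf F_k.$$
Therefore $b_k(y_{k+1})>0$, so $d(y_k,y_{k+1})<2^{-k}$, and $y_k$ converges to some $y$.

The function $G=\sum_{k\ge1}a_kb_k$ has the stated bounds and regularity because $\sum 2^ka_k=\varepsilon$. Since $F_k\to F-G$ uniformly, $(y_k)$ is a minimizing sequence for the lsc function $F-G$. Thus $y$ is a minimizer. ∎

### Testing with a Lipschitz function

By (P), $d(x,w)\le \mathrm{const}\cdot|x-w|$ on small coordinate balls. So a function that is locally Lipschitz for $d$ is locally Lipschitz in charts.

**Lemma 2.** *In a chart around $z$, let $f$ be lsc and real-valued, and let $\varphi$ be Lipschitz. Suppose $f+\varphi$ has a local minimum at $z$. Then there are $x_k,w_k\to z$ and bounded sequences $p_k\in D^-f(x_k)$, $q_k\in D^-\varphi(w_k)$ such that*
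$$f(x_k)\to f(z),\qquad |p_k+q_k|\to0,\qquad \lim\|p_k\|_{x_k}=\lim\|q_k\|_{w_k}.$$

*Proof.* Normalize so that $z=0$ and $f(0)=\varphi(0)=0$. Let $L$ be a Lipschitz constant of $\varphi$. Choose a closed ball $B$ about $0$ on which $f+\varphi\ge0$, with $L\operatorname{diam}B\le\frac12$. For small $\delta>0$, define on $B\times B$
$$F(x,w)=f(x)+\varphi(w)+P(x,w),\qquad P(x,w)=\beta\Bigl(\frac{x-w}{\delta^3}\Bigr)+\delta^2\beta\Bigl(\frac w\delta\Bigr).$$
We have $f(x)+\varphi(w)\ge-L|x-w|$ and $F(0,0)=0$. Lemma 1(b), with $\varepsilon=\delta^3$, gives a minimizer $(x,w)$ of $F-G$ with $F(x,w)\le\delta^3$. Thus
$$P(x,w)\le\delta^3+L|x-w|.$$
The right side is less than $1$, so $|x-w|<\delta^3$. It is therefore less than $\delta^2$, so $|w|<\delta$. In particular, $x$ and $w$ are interior to $B$. Also $-\varphi(x)\le f(x)\le\delta^3-\varphi(w)$, so $f(x)=O(\delta)$.

Freezing one variable at a time gives
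$$p:=\partial_x(G-P)(x,w)\in D^-f(x),\qquad q:=\partial_w(G-P)(x,w)\in D^-\varphi(w).$$
The two derivatives of the first term of $P$ cancel, so $|p+q|=O(\delta)$. Moreover $|q|\le L$. Let $\delta\to0$ along a sequence for which $\|q\|_w$ converges. By (P), $\|p\|_x$ has the same limit. ∎

### Doubling the variables

For $\lambda>0$, put
$$\Phi_\lambda(x,y)=v(y)-u(x)+\tfrac\lambda2d(x,y)^2,\qquad m_\lambda=\inf_{M\times M}\Phi_\lambda.$$
The numbers $m_\lambda$ are finite, nondecreasing in $\lambda$, and at most $\inf(v-u)$. Hence they converge as $\lambda\to\infty$.

Apply Lemma 1(a) to $\Phi_n$ on $M\times M$, with the sum metric and $\varepsilon=1/n$. Let $(x_n,y_n)$ be the resulting minimizer of $\Phi_n-G_n$, and put $d_n=d(x_n,y_n)$. Then
$$m_{n/2}+\tfrac n4d_n^2\le\Phi_n(x_n,y_n)\le m_n+\tfrac1n,$$
so $nd_n^2\to0$.

Apply Lemma 2 at $x_n$ to $f=-u$ and $\varphi=\frac n2d(\cdot,y_n)^2-G_n(\cdot,y_n)$. Use (2) and pass to the limit in the subsolution inequality. This gives a number $r_n\ge0$ with
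$$u(x_n)+H(x_n,r_n)\le0,\qquad|r_n-nd_n|\le\tfrac1n.$$
The same argument at $y_n$, with $f=v$, gives $s_n\ge0$ with
$$v(y_n)+H(y_n,s_n)\ge0,\qquad|s_n-nd_n|\le\tfrac1n.$$
Now $r_n-s_n\to0$ and $(1+r_n)d_n\le2d_n+nd_n^2\to0$. By (H),
$$\inf(v-u)+\tfrac1n\ \ge\ v(y_n)-u(x_n)\ \ge\ H(x_n,r_n)-H(y_n,s_n)\ \longrightarrow\ 0.$$
This proves Theorem 1. ∎

## 3. Existence without coercivity

**Theorem 2.** *Assume (H) and $K_0\le H(\cdot,0)\le K_1$. Then (E) has exactly one bounded solution $u$. It is the supremum of the family $\mathcal F$ of subsolutions $w$ with $-K_1\le w\le-K_0$. If $H>K_1$ on $U\times(R,\infty)$ for some open set $U$ and some $R\ge0$, then $u$ is locally $R$-Lipschitz in $U$.*

This contains [13, Corollary 4.12], since each of its two coercivity hypotheses provides such $U$ and $R$ around every point. It also covers Hamiltonians excluded there, such as $H(x,r)=\sin r-f(x)$ with $f$ bounded and uniformly continuous.

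For the last assertion we need a version of Deville's mean value inequality [6].

**Lemma 3.** *If $u$ is continuous on an open set $U$ and all its supergradients there have norm at most $R$, then $u$ is locally $R$-Lipschitz in $U$.*

*Proof.* Given $z\in U$, choose a closed ball $\overline B(z,4\rho)\subset U$ on which $u$ oscillates by less than $1$. Fix $y\in B(z,\rho)$ and $L>R$. On $\overline B(y,3\rho)$, put
$$\varphi=L\,d(\cdot,y)+\rho^{-1}(d(\cdot,y)-2\rho)^+,\qquad F=\varphi-u+u(y).$$
Then $F\ge0$ at $y$ and wherever $d(\cdot,y)=3\rho$.

Suppose $\inf F<0$. Lemma 1(a), with $\varepsilon<\min\{L-R,-\inf F\}$, gives a minimizer $x$ of $F-G$ with $0<d(x,y)<3\rho$. Near $x$ we have $S(\varphi-G)\ge L-\varepsilon>R$. Lemma 2, applied to $-u$ and $\varphi-G$, and (1) then give a supergradient of $u$ of norm greater than $R$, a contradiction.

So $F\ge0$. This gives $u(x)-u(y)\le L\,d(x,y)$ for all $x,y\in B(z,\rho)$. Let $L\downarrow R$. ∎

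*Proof of Theorem 2.* Uniqueness follows from Theorem 1. For existence we use Ishii's version of Perron's method [12]. The constant $-K_1$ belongs to $\mathcal F$, and the constant $-K_0$ is a supersolution. Let $u=\sup\mathcal F$, with upper and lower semicontinuous envelopes $u^*$ and $u_*$.

*Step 1: $u^*$ is a subsolution.* Let a $C^1$ function $g$ touch $u^*$ from above at $z$. Take a chart with $z=0$ and a closed ball $B$ about $0$ on which $g\ge u^*$. For small $\delta>0$, the definition of $u^*$ provides $w\in\mathcal F$ such that
$$F=g-w+\delta^2\beta(\cdot/\delta)\ge0$$
has infimum less than $\delta^3$ on $B$. Lemma 1(b), with $\varepsilon=\delta^3$, gives a minimizer $x$ of $F-G$ with $F(x)\le2\delta^3$. Hence $|x|<\delta$ and $|w(x)-g(x)|\le2\delta^3$, and $D^+w(x)$ contains an element $dg(x)+O(\delta)$. Letting $\delta\to0$ gives $u^*(z)+H(z,\|dg(z)\|_z)\le0$. Thus $u^*\in\mathcal F$, and so $u=u^*$.

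*Step 2: $u_*$ is a supersolution.* Otherwise some $C^1$ function $g$ touches $u_*$ from below at a point $z$ where $g(z)+H(z,\|dg(z)\|_z)<0$. Take a small neighborhood $V$ of $z$ on which $g\le u_*$. Let $\chi\ge0$ be a small multiple of a Lipschitz $C^1$ bump supported in $V$, with $\chi(z)>0$. By continuity, $g+\chi$ is a bounded classical subsolution on $V$.

Put $w=\max\{u,g+\chi\}$ on $V$ and $w=u$ elsewhere. Then $w=u$ off the support of $\chi$. A supergradient of a maximum of two functions is a supergradient of one that attains the maximum, so $w$ is a subsolution. Theorem 1 gives $w\le-K_0$, so $w\in\mathcal F$. Therefore $g+\chi\le u$ on $V$. This gives $g(z)+\chi(z)\le u_*(z)=g(z)$, a contradiction.

*Step 3.* Theorem 1 gives $u\le u_*$. So $u=u_*$ is a continuous solution. Every $p\in D^+u(x)$ satisfies $H(x,\|p\|_x)\le-u(x)\le K_1$, and the last assertion follows from Lemma 3. ∎

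## 4. The eikonal and evolution equations

The next result is [13, Theorem 3.3].

**Theorem 3.** *Let $\Omega\subset M$ be bounded and open with $\partial\Omega\neq\emptyset$, and let $h:\partial\Omega\to\mathbb R$ be $1$-Lipschitz. Then*
$$W(x)=\inf_{y\in\partial\Omega}\bigl(h(y)+d(x,y)\bigr)$$
*is the only continuous function on $\overline\Omega$ that equals $h$ on $\partial\Omega$ and has, in $\Omega$, all supergradients of norm at most $1$ and all subgradients of norm at least $1$.*

*Proof.* The function $W$ is $1$-Lipschitz and equals $h$ on $\partial\Omega$. Given $x\in\Omega$ and small $\delta>0$, choose a path of length $\ell$ from $x$ to some $y\in\partial\Omega$ with $h(y)+\ell<W(x)+\delta^2$. Moving a length $\delta$ along it lowers $W$ by at least $\delta-\delta^2$. Hence $SW(x)=1$, and (1), applied to $\pm W$, shows that $W$ is a solution.

Let $u$ be any solution. By Lemma 3, it is locally $1$-Lipschitz in $\Omega$. Split a path from $x\in\Omega$ to $y\in\partial\Omega$ at its first boundary point $y'$. The lengths of the two pieces bound $|u(x)-h(y')|$ and $|h(y')-h(y)|$ respectively. Thus $|u(x)-h(y)|\le d(x,y)$. So $u$ is bounded and $u\le W$.

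Adding a constant, assume $h\ge0$. Suppose $u<W$ somewhere. Then, for some $\theta\in(0,1)$, the function $F=u-\theta W$ has negative infimum on $\overline\Omega$ and is nonnegative on $\partial\Omega$. Lemma 1(a), with $\varepsilon<\min\{1-\theta,-\inf F\}$, gives a minimizer of $F-G$ in $\Omega$. Lemma 2, with $f=u$ and $\varphi=-\theta W-G$, and (1) give subgradients of $u$ whose norms tend to a limit at most $\theta+\varepsilon<1$. This is a contradiction. ∎

The last result contains [13, Theorem 5.4], whose condition (A) implies our hypothesis on $H$. Subsolutions and supersolutions are defined as before, using the Finsler manifold $\mathbb R\times M$ with norm $|\tau|+\|\xi\|_x$. Its distance is $|t-t'|+d(x,x')$, and its dual norm is $\max\{|a|,\|p\|_x\}$.

**Theorem 4.** *Let $H(t,x,r)$ be continuous, and uniformly continuous in $r$ uniformly with respect to $(t,x)$. Let $-u$ and $v$ be lsc on $[0,\infty)\times M$ and bounded on each $[0,T]\times M$. Suppose that for $t>0$, $u$ is a subsolution and $v$ a supersolution of*
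$$u_t+H(t,x,\|u_x\|_x)=0,$$
*and that near each point with $t>0$ one of them is Lipschitz. If $u(0,\cdot)\le v(0,\cdot)$, then $u\le v$.*

*Proof.* Suppose $v<u$ at $(t_0,x_0)$. Put $T=t_0+1$ and $\psi(t)=\eta t+K((t-t_0)^+)^2$. For small $\eta>0$ and large $K$, the function $F=v-u+\psi$ has negative infimum on $[0,T]\times M$ and is nonnegative when $t\in\{0,T\}$.

Let $0<\varepsilon<-\inf F$. Lemma 1(a) gives a minimizer of $F-G$ with $0<t<T$. Apply Lemma 2 with $f=F$ and $\varphi=-G$, and use (1). We obtain a point $z=(t,x)$ with $0<t<T$ and a $C^1$ function $g$ such that $\|dg(z)\|_z<2\varepsilon$ and $F-g$ has a local minimum at $z$.

One of the summands $-u$ and $v+\psi-g$ is Lipschitz near $z$, so Lemma 2 applies again. It gives bounded supergradients $(a_k,p_k)$ of $u$ and subgradients $(a_k',p_k')$ of $v$, at points tending to $z$. In a product chart they satisfy
$$(a_k'-a_k,\ p_k'-p_k)\to dg(z)-(\psi'(t),0).$$
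Along a subsequence, $a_k\to a$ and $a_k'\to a'$, and the Finsler norms of $p_k$ and $p_k'$ tend to limits $r$ and $s$. Then $|r-s|\le2\varepsilon$ and $a-a'\ge\eta-2\varepsilon$. The viscosity inequalities give $a+H(z,r)\le0\le a'+H(z,s)$. Hence
$$\eta-2\varepsilon\le H(z,s)-H(z,r).$$
As $\varepsilon\to0$, the right side tends to $0$, which contradicts $\eta>0$. ∎
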